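\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\baire}{\N^{<\N}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\red}{\le^{*}_{\mathrm{W}}}
\newcommand{\sred}{<^{*}_{\mathrm{W}}}
\newcommand{\dT}{\mathsf{dT}}
\newcommand{\DIS}{\mathsf{DIS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\DeclareMathOperator{\dom}{dom}

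\begin{document}

\title[Weihrauch determinacy]{Weihrauch determinacy is equivalent to the Axiom of Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weihrauch determinacy is the statement that every computational problem is
either continuous or effectively discontinuous. Brattka derived it from the
Axiom of Determinacy and asked whether the converse holds in $\ZF+\DC$. We prove
that it does. Using an operator modeled on the totalizing jump, we turn each
Gale--Stewart game into a total problem that is continuous exactly when
Player~II wins and effectively discontinuous exactly when Player~I wins. The
equivalence also holds pointclass by pointclass, and it survives if
``continuous'' is weakened to ``Borel''. In $\ZFC$, on the other hand, we show
that the continuous Weihrauch degrees are dense above the identity, so that
there is no weakest discontinuous problem.
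\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Continuous Weihrauch reducibility orders multi-valued functions by their degree
of discontinuity. Its two lowest degrees are those of the empty problem and of
the identity, and together they contain exactly the continuous problems.
Schr\"oder asked whether the remaining degrees have a least element
\cite[Question~5.9]{BDMP19}. Brattka approached this question by isolating the
\emph{effectively discontinuous} problems: those for which a counterexample to
any proposed continuous realizer can be found continuously from its code. He
showed that there is a weakest such problem, called $\DIS$, and introduced the
following principle.

\begin{definition}[\cite{Bra23}]
A problem is \emph{determined} if it is continuous or effectively
discontinuous. \emph{Weihrauch determinacy} is the assertion that all problems
are determined.
\end{definition}

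Thus Weihrauch determinacy says that $\DIS$ is the weakest discontinuous
problem. Building on games of Nobrega and Pauly \cite{NP19}, Brattka proved in
$\ZF+\DC$ that
\[
\AD\ \Longrightarrow\ \text{Weihrauch determinacy}\ \Longrightarrow\
\text{Wadge determinacy}.
\]
He asked whether the first implication reverses \cite[Question~38]{Bra23}, and
whether Weihrauch determinacy at least gives every set the Baire property
\cite[Question~43]{Bra23}. From the second implication he obtained the perfect
set property; by the work of Harrington \cite{Har78} and Hjorth \cite{Hjo96} on
Wadge determinacy, it also yields the determinacy of $\boldsymbol{\Pi}^1_2$
games. Some instances of the principle need no determinacy hypothesis: Pauly and
Sold\`a \cite{PS24} found a weakest discontinuous problem among those with
values in~$\N$ without using one.

The obstacle to a reversal is one of timing. In a Gale--Stewart game each move
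must be answered immediately, whereas a continuous realizer may read as much of
its input as it likes before it writes anything. When waiting is forbidden, the
corresponding principle is equivalent to $\AD$ \cite[Prop.~39]{Bra23}.

In this paper, we answer both of Brattka's questions positively. One ingredient
comes from the \emph{totalizing jump} of Andrews, Lempp, Marcone, Miller and
Valenti \cite{ALMMV}. An instance of their operator contains the code of a
possible reduction, and every answer is accepted when that code misbehaves. As a
result, any actual reduction can be run on an instance containing its own code.
We use self-application twice. First, following this idea, we put the code of a possible
realizer into the instance. This converts an arbitrary relation into a total
problem without any appeal to choice. Second, we put a strategy of Player~I into
the instance, and defeat each strategy in an auxiliary game by revealing to it a
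description of its own behavior. This removes the realizer's advantage in
timing.

Section~\ref{sec:background} fixes the terminology. In
Section~\ref{sec:operator} we introduce the operator, which we call the
\emph{diagonal totalization}. In Section~\ref{sec:games} we apply it to games
and prove that Weihrauch determinacy is equivalent to $\AD$
(Theorem~\ref{thm:main}). Indeed, $\AD$ already follows if every problem without
a Borel realizer is effectively discontinuous. We also prove a local version
(Theorem~\ref{thm:local}), which separates Weihrauch determinacy from Wadge
determinacy at the Borel level. Section~\ref{sec:choice} shows that
Schr\"oder's question has a negative answer in $\ZFC$, and
Section~\ref{sec:open} lists what remains open.

\section{Background}\label{sec:background}

We refer to \cite{BGP21} for Weihrauch reducibility and to \cite{Kec95} for
infinite games. Our base theory is $\ZF+\DC$ unless we say otherwise.

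For a string $x$, we let $x[n]$ be its first $n$ entries. The length of
$s\in\baire$ is $|s|$, concatenation is written $s\concat t$, and $\pair{x,y}$
is the sequence $x(0),y(0),x(1),y(1),\dots$. We use this pairing to identify
$\Baire\times\Baire$ with $\Baire$. For a finite or infinite string $t$, let
$t^-$ be the result of deleting the zeroes of $t$ and subtracting $1$ from the
other entries. One should think of $t$ as writing $t^-$ with pauses.

A \emph{realizer} of a partial multi-valued function
$f\colon{\subseteq}\Baire\rightrightarrows\Baire$ is a partial function $F$ such
that $F(x)$ is defined and belongs to $f(x)$ for all $x\in\dom(f)$. As in
\cite{Bra23}, a \emph{problem} is a partial multi-valued function that has a
realizer. Without the Axiom of Choice this is a real restriction, and we will
have to check it. A problem is \emph{continuous} if it has a continuous
realizer. Problems on other represented spaces can be replaced by their realizer
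versions without affecting any notion used here, so we work on $\Baire$
throughout.

We write $f\red g$, and say that $f$ is \emph{reducible} to $g$, if there are
partial continuous maps $\Theta$ and $\Psi$ such that, for all $x\in\dom(f)$, we
have $\Theta(x)\in\dom(g)$ and $\Psi(x,y)\in f(x)$ for all $y\in g(\Theta(x))$.
The continuous problems are those reducible to the identity $\id$. The join of
two degrees is represented by $(f_0\sqcup f_1)(i,x):=f_i(x)$.

Let $\Phi=(\Phi_e)_{e\in\Baire}$ be the standard indexing of partial continuous
functions on $\Baire$ (see \cite[\S2]{Bra23}). Every partial continuous function
is extended by some $\Phi_e$, and the universal function
$\mathsf{U}\pair{e,x}:=\Phi_e(x)$ is computable and has $G_\delta$ domain. By the
smn theorem, for every partial continuous $H$ there is a total continuous $S$
such that $\Phi_{S(q)}(x)=H(q,x)$ whenever the right-hand side is defined.

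A problem $f$ is \emph{effectively discontinuous} if it has a
\emph{discontinuity function}, that is, a total continuous
$\Delta\colon\Baire\to\dom(f)$ such that, for every $e$, the value
$\Phi_e(\Delta(e))$ is undefined or lies outside $f(\Delta(e))$. The total
problem $\DIS$ is given by $\DIS(p):=\{y : y\neq\mathsf{U}(p)\}$, where every
$y$ is allowed if $\mathsf{U}(p)$ is undefined. Its graph is Borel.

\begin{theorem}[Brattka \cite{Bra23}]\label{thm:brattka}
A problem $f$ is effectively discontinuous iff $\DIS\red f$. Moreover, $\AD$
implies Weihrauch determinacy.
\end{theorem}

In round $n$ of the game $G(A)$, where $A\subseteq\Baire$, Player~I picks
$a(n)\in\N$ and then Player~II picks $b(n)\in\N$. Player~I wins the run if
$\pair{a,b}\in A$. We say that a player \emph{wins the game} if that player has
a winning strategy. The axiom $\AD$ says that every $G(A)$ is determined, i.e.,
won by one of the players. Games whose winning set for one player is closed are
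determined in $\ZF$ \cite{GS53}, and Borel games are determined in $\ZF+\DC$
\cite{Mar85}.

In the \emph{Wadge game} of a total problem $f$, Player~I plays $x$, Player~II
plays $t$, and II wins the run iff $t^-$ is infinite and belongs to $f(x)$.

\begin{lemma}[\cite{NP19,Bra23}]\label{lem:wadge}
If the Wadge game of a total problem $f$ is determined, then so is $f$.
\end{lemma}

\begin{proof}
A winning strategy for II induces a continuous realizer. Given a winning
strategy for I, let $\Delta(e)$ be the sequence that it produces when II runs
$\Phi_e$ on the moves of I, pausing whenever no new output digit is available.
Then $\Delta$ is a discontinuity function.
\end{proof}

\section{The diagonal totalization}\label{sec:operator}

Our operator acts on arbitrary relations. We do not assume that their sections
are non-empty, let alone that they can be uniformized.

\begin{definition}\label{def:dT}
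Let $\mathcal{F}=(F_e)_{e\in\Baire}$ be a family of partial functions on
$\Baire$ and let $R\subseteq\Baire\times\Baire$. The \emph{diagonal
totalization} of $R$ over $\mathcal{F}$ is defined, for $w=\pair{e,x}$, by
\[
\dT_{\mathcal{F}}(R)(w):=
\begin{cases}
\Baire\setminus\{F_e(w)\} & \text{if $F_e(w)$ is defined and }
   (x,F_e(w))\notin R,\\
\Baire & \text{otherwise.}
\end{cases}
\]
\end{definition}

So an instance names a possible realizer. Only the answer of that realizer can
be rejected, and it is rejected only if it is a wrong answer for $R$. The next
two notions describe what can be recovered about $R$.

\begin{definition}
A \emph{selector} for $R$ is a total function $F$ such that $(x,F(x))\in R$ for
all $x\in\Baire$. A \emph{refuter} for $R$ is a total continuous function
$K\colon\Baire\to\Baire$ such that $(K(t),t^-)\notin R$ whenever $t^-$ is
infinite.
\end{definition}

It will be important that a refuter is defined and continuous also at those $t$
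for which $t^-$ is finite.

\begin{theorem}[$\ZF$]\label{thm:dT}
Let $f:=\dT_{\mathcal{F}}(R)$.
\begin{enumerate}
\item $f$ is a total problem.
\item If $F_e$ realizes $f$, then $x\mapsto F_e\pair{e,x}$ is a selector for
$R$.
\item If $f$ is effectively discontinuous, then $R$ has a refuter.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $f(w)$ omits at most one point. We obtain a realizer by returning
$0^\N$ if $0^\N\in f(w)$, and $1^\N$ otherwise.

(2) Fix $x$ and let $w:=\pair{e,x}$. As $f$ is total, $F_e(w)$ is defined and
belongs to $f(w)$. This rules out the first case of Definition~\ref{def:dT}, so
$(x,F_e(w))\in R$.

(3) Let $\Delta$ be a discontinuity function for $f$. The smn theorem gives a
total continuous $S$ such that $\Phi_{S(t)}$ is the constant function with value
$t^-$ whenever $t^-$ is infinite. Let $K(t)$ be the second component of
$\Delta(S(t))$. Then $K$ is total and continuous. If $t^-$ is infinite, then
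$t^-\notin f(\Delta(S(t)))$, and by the definition of $f$ this requires
$(K(t),t^-)\notin R$.
\end{proof}

To make the relation with the totalizing jump explicit, let $g$ be a
single-valued problem with non-empty domain, and let $\mathcal{F}^g$ be the
family
\[
F^g_{\pair{c,d}}(w):=\Phi_d\pair{w,g(\Phi_c(w))}.
\]
A problem is reducible to $g$ iff some member of $\mathcal{F}^g$ realizes it.
Put $u_g\pair{e,x}:=F^g_e\pair{e,x}$ and
$\DIS_g:=\dT_{\mathcal{F}^g}(\emptyset)$.

\begin{remark}
With real indices in place of integer ones, the totalizing jump of $g$, in the
form from \cite[\S3]{ALMMV} where the functionals read their own indices,
demands the answer $u_g(w)$ when it exists and accepts anything otherwise. The
problem $\DIS_g$ instead forbids this answer, as $\DIS$ does for $\mathsf{U}$.
The proof of Theorem~\ref{thm:dT}(2) is the diagonal argument by which
\cite{ALMMV} shows that the totalizing jump is strictly increasing. The new
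parameter $R$ makes that argument produce a selector where it used to produce a
contradiction.
\end{remark}

The second part of the next result is a variant of the game characterizations of
lower cones in \cite{NP19} and of the dichotomy in \cite[\S4]{PS24}.

\begin{proposition}\label{prop:DISg}
The problem $\DIS_g$ is effectively discontinuous and is not reducible to $g$.
Under Weihrauch determinacy, every problem $f$ satisfies $f\red g$ or
$\DIS_g\red f$.
\end{proposition}

\begin{proof}
The empty relation has no selector, so $\DIS_g\not\red g$ by
Theorem~\ref{thm:dT}(2). By calling $g$ on a fixed instance and ignoring the
answer, we find a total continuous $S$ such that $F^g_{S(e)}$ extends $\Phi_e$
for all $e$. Then $e\mapsto\pair{S(e),0^\N}$ is a discontinuity function for
$\DIS_g$.

Given a problem $f$, define $h(x):=\{w\in\dom(u_g) : u_g(w)\in f(x)\}$ for
$x\in\dom(f)$. If $\Phi_{e_0}$ is the second projection, then
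$u_g\pair{S(e_0),y}=y$ for all $y$, so $h$ inherits a realizer from $f$. If $h$
is continuous, then $f\red u_g\red g$. Otherwise, Weihrauch determinacy gives a
discontinuity function for $h$. Applying it to indices of constant functions, we
obtain a continuous $L\colon\Baire\to\dom(f)$ with $w\notin h(L(w))$ for all
$w$. This says that $f(L(w))\subseteq\DIS_g(w)$, hence $\DIS_g\red f$.
\end{proof}

\section{The diagonal totalization of a game}\label{sec:games}

We now attach a relation to each game. Fix an enumeration $(s_m)_{m\in\N}$ of
$\baire$, without repetitions, in which every string comes after its proper
prefixes. In particular,
\begin{equation}\label{eq:length}
|s_m|\le m\quad\text{for all }m.
\end{equation}
A strategy for Player~I is a function from $\baire$ to $\N$, whose argument is
the list of the previous moves of Player~II. Each $x\in\Baire$ codes the
strategy $\sigma_x(s_m):=x(m)$, and each strategy has such a code. Let $x*b$ be
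the run in which I follows $\sigma_x$ and II plays $b$. That is,
$x*b=\pair{a,b}$ with $a(n)=\sigma_x(b[n])$.

\begin{definition}
For $A\subseteq\Baire$, let
\[
R_A:=\{(x,b) : x*b\notin A\}\qquad\text{and}\qquad f_A:=\dT_\Phi(R_A).
\]
\end{definition}

Thus $R_A$ is the task of beating a strategy of Player~I after being handed its
code. We begin with the case in which this task can be refuted.

\begin{lemma}[$\ZF$]\label{lem:I}
If $R_A$ has a refuter, then Player~I wins $G(A)$.
\end{lemma}

\begin{proof}
Let $K$ be a refuter. Player~I maintains a finite string $t_n$ with
$t_n^-=b[n]$, starting from the empty string $t_0$. Consider round $n$. Since
$K$ is defined and continuous at $t_n\concat 0^\N$, there is a least $k$ such
that $\sigma_{K(t)}(b[n])$ has the same value for all $t\in\Baire$ extending
$t_n\concat 0^k$. Player~I plays this value as $a(n)$. When II answers $b(n)$,
he sets
\[
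t_{n+1}:=t_n\concat 0^k\concat(b(n)+1).
\]

At the end of the run, let $t:=\bigcup_n t_n$. Then $t^-=b$, and
$a(n)=\sigma_{K(t)}(b[n])$ for every $n$, so $\pair{a,b}=K(t)*b$. Since
$(K(t),b)\notin R_A$, this run belongs to $A$.
\end{proof}

The other case is more delicate. A continuous selector for $R_A$ is not a
strategy for II: before choosing even $b(0)$, it may look up how I would behave
in later rounds. We let II build a code $x$ during the run, as a witness in the
usual sense of unfolding (see \cite[\S21]{Kec95}), and show by self-application
that I cannot profit from seeing it.

\begin{lemma}\label{lem:II}
If $R_A$ has a Borel selector, then Player~II wins $G(A)$. For continuous
selectors, this is provable in $\ZF$.
\end{lemma}

\begin{proof}
Let $F$ be the selector, and consider the following game $H$. In round $n$,
Player~I plays $a(n)$, and then Player~II plays a pair $(b(n),x(n))$ of natural
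numbers. Player~II wins the run iff
\begin{equation}\label{eq:H}
b=F(x)\qquad\text{and}\qquad (\forall n)\ a(n)=\sigma_x(b[n]).
\end{equation}
This condition is Borel, and it is closed if $F$ is continuous. Hence $H$ is
determined.

We claim that I does not win $H$. Let $\Sigma$ be any strategy for I in $H$, and
write $\Sigma(b[n],x[n])$ for its move in round $n$. Define $x\in\Baire$ by the
recursion
\[
x(m):=\Sigma\bigl(s_m,\,x[\,|s_m|\,]\bigr).
\]
By \eqref{eq:length}, the right-hand side uses only entries $x(j)$ with $j<m$,
so $x$ is well defined. It satisfies
\begin{equation}\label{eq:fix}
\sigma_x(s)=\Sigma\bigl(s,\,x[\,|s|\,]\bigr)\quad\text{for all }s\in\baire.
\end{equation}
In other words, $x$ codes the way $\Sigma$ behaves while $x$ is being revealed
to it. Now let $b:=F(x)$, and let II play $(b(n),x(n))$ in round $n$. By
\eqref{eq:fix}, the moves of $\Sigma$ are
$a(n)=\Sigma(b[n],x[n])=\sigma_x(b[n])$. So \eqref{eq:H} holds and $\Sigma$
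loses this run, which proves the claim.

Therefore II has a winning strategy in $H$. She follows it in $G(A)$, keeping
the numbers $x(n)$ to herself. By \eqref{eq:H}, every resulting run $\pair{a,b}$
equals $x*F(x)$ for some $x$. As $F$ is a selector for $R_A$, the run is not in
$A$.
\end{proof}

\begin{theorem}[$\ZF$]\label{thm:game}
For every $A\subseteq\Baire$,
\begin{enumerate}
\item Player~II wins $G(A)$ iff $f_A$ is continuous;
\item Player~I wins $G(A)$ iff $f_A$ is effectively discontinuous.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f_A$ is continuous, then some $\Phi_e$ realizes it. By
Theorem~\ref{thm:dT}(2), $R_A$ has a continuous selector, so II wins by
Lemma~\ref{lem:II}. If $f_A$ is effectively discontinuous, then I wins by
Theorem~\ref{thm:dT}(3) and Lemma~\ref{lem:I}.

Conversely, suppose that $\tau$ is a winning strategy for II. Send $\pair{e,x}$
to the sequence $b$ that $\tau$ plays against $\sigma_x$. This map is
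continuous, and it realizes $f_A$ because $(x,b)\in R_A$. Finally, suppose that
$\sigma_x$ is a winning strategy for I. Then $(x,b)\notin R_A$ for all $b$, so
$e\mapsto\pair{e,x}$ is a discontinuity function for $f_A$.
\end{proof}

We can now answer \cite[Question~38]{Bra23}.

\begin{theorem}\label{thm:main}
In $\ZF+\DC$, the following are equivalent:
\begin{enumerate}
\item $\AD$;
\item Weihrauch determinacy;
\item every total problem has a Borel realizer or is effectively discontinuous;
\item some total problem with Borel graph is a weakest discontinuous problem;
\item for some Borel function $g\colon\Baire\to\Baire$, every problem $f$
satisfies $f\red g$ or $\DIS_g\red f$.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ is provable in $\ZF$.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is part of Theorem~\ref{thm:brattka}. For
$(2)\Rightarrow(1)$, let $A\subseteq\Baire$. By Theorem~\ref{thm:dT}(1), $f_A$
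is a problem, so it is determined. By Theorem~\ref{thm:game}, so is $G(A)$. No
choice is used here.

For $(2)\Rightarrow(4)$, take $\DIS$ and apply Theorem~\ref{thm:brattka}. For
$(4)\Rightarrow(2)$, let $f$ be as in (4). Its Wadge game is Borel, so $f$ is
effectively discontinuous by Lemma~\ref{lem:wadge}. Every discontinuous problem
$h$ then satisfies $\DIS\red f\red h$ and is effectively discontinuous.

Proposition~\ref{prop:DISg} gives $(2)\Rightarrow(5)$. For $(5)\Rightarrow(3)$,
note that a total problem reducible to $g$ has a Borel realizer, while
$\DIS_g\red f$ implies $\DIS\red f$.

It remains to prove $(3)\Rightarrow(1)$. Using Borel codes, fix a family
$\mathcal{B}=(B_e)_{e\in\Baire}$ that consists of all total Borel functions and
the empty function. Given $A$, apply (3) to $\dT_{\mathcal{B}}(R_A)$. By
Theorem~\ref{thm:dT}, $R_A$ has a Borel selector or a refuter. Hence $G(A)$ is
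determined by Lemmas~\ref{lem:II} and~\ref{lem:I}.
\end{proof}

The classical consequences of $\AD$ now settle \cite[Question~43]{Bra23} as
well.

\begin{corollary}
Weihrauch determinacy implies that every set of reals has the Baire property and
is Lebesgue measurable. \qed
\end{corollary}

The passage from $A$ to $f_A$ barely raises descriptive complexity, so the
equivalence can be localized.

\begin{theorem}\label{thm:local}
Let $\Gamma$ be a class of subsets of $\Baire$ that contains the Borel sets and
is closed under preimages by Borel functions. Then all games with payoff in
$\Gamma$ are determined iff all total problems with graph in $\Gamma$ are
determined.
\end{theorem}

\begin{proof}
Adding a dummy first move exchanges the players, so we may take the payoff of a
game to be the winning set of Player~II. We also note that if $B\in\Gamma$ and
$C$ is Borel, then $B\cup C$ and $B\cap C$ are in $\Gamma$. This is clear if $B$
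is $\emptyset$ or $\Baire$. Otherwise, $B\cup C$ is the preimage of $B$ under a
map that sends $C$ to a point of $B$ and fixes everything else, and the case of
$B\cap C$ is dual.

If a total problem $f$ has its graph in $\Gamma$, it follows that the winning
set of II in the Wadge game of $f$ is in $\Gamma$. So the left-to-right
implication follows from Lemma~\ref{lem:wadge}. For the converse, suppose that
$\Baire\setminus A\in\Gamma$. We have $y\in f_A\pair{e,x}$ iff
\[
\Phi_e\pair{e,x}\text{ is undefined or different from }y,
\quad\text{or}\quad x*y\notin A.
\]
The first condition is Borel, and the second defines a continuous preimage of
$\Baire\setminus A$. So the graph of $f_A$ is in $\Gamma$, and
Theorem~\ref{thm:game} applies.
\end{proof}

\begin{corollary}\label{cor:levels}
\leavevmode
\begin{enumerate}
\item In $\ZFC$, all total problems with projective graph are determined iff
Projective Determinacy holds.
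\item In $\ZFC$, all total problems with analytic graph are determined iff
$x^\#$ exists for every real $x$.
\item Zermelo set theory with choice does not prove that all total problems with
Borel graph are determined.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) is an instance of Theorem~\ref{thm:local}. So is (2), because analytic
determinacy is equivalent to the existence of all sharps of reals
\cite{Mar70,Har78}. The right-to-left direction of Theorem~\ref{thm:local} uses
determinacy only for closed games on $\N$, and its proof can be carried out in
Zermelo set theory with choice. That theory does not prove Borel determinacy
\cite{Fri71}, which gives (3).
\end{proof}

In contrast with (3), Louveau and Saint-Raymond \cite{LSR88} proved Wadge
determinacy for Borel sets in second-order arithmetic.

We end this section with a form of the main theorem that does not mention
multi-valued functions. For $\varphi,\psi\colon\Baire\to\Baire$, let
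$W(\varphi,\psi)$ be the game in which I plays $x$, II plays $t$, and II wins
the run iff $t^-$ is infinite and $\varphi(x)=\psi(t^-)$. Wadge determinacy is
the determinacy of these games for functions with values in a fixed two-element
set.

\begin{proposition}[$\ZF$]\label{prop:functions}
$\AD$ holds iff $W(\varphi,\psi)$ is determined for all
$\varphi,\psi\colon\Baire\to\Baire$.
\end{proposition}

\begin{proof}
Only the right-to-left direction needs an argument. Given $A$, let
$\varphi(x):=1\concat x$. Let $\psi\pair{x,b}:=1\concat x$ if $(x,b)\in R_A$,
and $\psi\pair{x,b}:=0^\N$ otherwise. A winning strategy for II in
$W(\varphi,\psi)$ answers each $x$ by writing some $\pair{x,b}$ with
$(x,b)\in R_A$. It therefore yields a continuous selector for $R_A$.

Suppose instead that I has a winning strategy. For $t\in\Baire$, let II try to
write $x(0),t^-(0),x(1),t^-(1),\dots$ against it, where $x$ is the sequence
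played by I. In round $n$ she writes the next entry if it can be read from
$x[n+1]$ and $t[n+1]$, and she pauses otherwise. Let $K(t)$ be the resulting
$x$. Then $K$ is total and continuous. If $t^-$ is infinite, II writes
$\pair{K(t),t^-}$ and loses, so $(K(t),t^-)\notin R_A$. Thus $K$ is a refuter.
In either case $G(A)$ is determined, by Lemma~\ref{lem:II} or
Lemma~\ref{lem:I}.
\end{proof}

\section{Remarks on the Axiom of Choice}\label{sec:choice}

In $\ZFC$, Brattka \cite{Bra23} constructed by transfinite recursion a
discontinuous problem that is not effectively discontinuous. So $\DIS$ is then
not the weakest discontinuous problem. Here we exclude all other candidates as
well. For computable reductions, density above $\id$ was proved in \cite{LMPSV}
by attaching a dummy coordinate to the instances, a device that also appears in
\cite{ALMMV}. We combine it with the idea of forbidding at most one answer for
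each instance. Let $\mathfrak{c}:=2^{\aleph_0}$.

\begin{theorem}[$\ZFC$]\label{thm:dense}
Let $h$ be a problem with non-empty domain, and let $\mathcal{E}$ be a set of at
most $\mathfrak{c}$ problems, none of which is reducible to $h$. For every
$f\in\mathcal{E}$ there is $g\red f$ such that $g\not\red h$ and no member of
$\mathcal{E}$ is reducible to $h\sqcup g$.
\end{theorem}

\begin{proof}
The domain of $g$ is $\{\pair{r,x} : r\in\Baire,\ x\in\dom(f)\}$; we call $r$
the \emph{label} of the instance $\pair{r,x}$. During the construction we
\emph{forbid}, at some instances $\pair{r,x}$, a single point outside $f(x)$. In
the end, $g\pair{r,x}$ is the set of points not forbidden there. Then
$f(x)\subseteq g\pair{r,x}$, so $g\red f$.

List in order type $\mathfrak{c}$ all triples $(\Theta,\Psi,k)$ such that
$\Theta$ and $\Psi$ belong to the family $\Phi$ and $k\in\mathcal{E}$. Each
stage treats one triple in two steps. It \emph{reserves} at most two labels and
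forbids at most one point, and nothing is forbidden at a label after the step
that reserves it.

In the first step we ensure that $\Theta,\Psi$ do not reduce $g$ to $h$. Choose
a label $r$ that is not yet reserved, and reserve it. The maps
$x\mapsto\Theta\pair{r,x}$ and $(x,y)\mapsto\Psi(\pair{r,x},y)$ do not reduce
$f$ to $h$, so they fail at some $x\in\dom(f)$. Let $w:=\pair{r,x}$. If
$\Theta(w)$ is not an instance of $h$, or if $\Psi(w,y)$ is undefined for some
$y\in h(\Theta(w))$, no action is needed. Otherwise there is $y\in h(\Theta(w))$
with $\Psi(w,y)\notin f(x)$, and we forbid $\Psi(w,y)$ at $w$.

In the second step we ensure that $\Theta,\Psi$ do not reduce $k$ to
$h\sqcup g$. The domain of $h\sqcup g$ is known in advance, and we may assume
that $\Theta$ maps $\dom(k)$ into it. Split $\dom(k)$ into the relatively clopen
sets $X_0$ and $X_1$ on which $\Theta$ calls $h$ and $g$, respectively. We may
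also assume that the reduction is correct on $X_0$, since this does not depend
on $g$. Choose a point $y$ that has not yet been forbidden anywhere. There is
$x\in X_1$ such that $\Psi(x,y)$ is undefined or outside $k(x)$. Indeed,
otherwise $k$ would have a continuous realizer on $X_1$, and by calling $h$ on a
fixed instance there we would obtain $k\red h$. Write $\Theta(x)=(1,w)$ and
reserve the label of $w$. Then $y\in g(w)$ at the end of the construction, so
the reduction fails at $x$.
\end{proof}

\begin{corollary}[$\ZFC$]\label{cor:dense}
The continuous Weihrauch degrees above $\id$ are dense. Moreover, for any
$\mathfrak{c}$ discontinuous problems there is a discontinuous problem to which
none of them is reducible. In particular, there is no weakest discontinuous
problem.
\end{corollary}

\begin{proof}
If $\id\red h\sred f$, then Theorem~\ref{thm:dense} with $\mathcal{E}=\{f\}$
gives $h\sred h\sqcup g\sred f$. For the second statement, take $h=\id$.
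\end{proof}

\section{Open Questions}\label{sec:open}

Schr\"oder's question has a negative answer in $\ZFC$
(Corollary~\ref{cor:dense}), and a positive answer witnessed by a total Borel
problem is equivalent to $\AD$ (Theorem~\ref{thm:main}). We used the Borel
hypothesis only to know that the witness itself is determined, but we do not
know how to remove it.

\begin{open}
In $\ZF+\DC$, does the existence of a weakest discontinuous problem, of
arbitrary complexity, imply $\AD$?
\end{open}

By Theorem~\ref{thm:main}, asking whether Wadge determinacy implies Weihrauch
determinacy is the same as asking whether it implies $\AD$. Under
$V=L(\mathbb{R})$, this is a conjecture attributed to Solovay (see
\cite{And03}). Our argument does not settle it, because the functions in
Proposition~\ref{prop:functions} take continuum many values. This suggests an
intermediate question.

\begin{open}
Does $\AD$ follow from the determinacy of $W(\varphi,\psi)$ for all $\varphi$
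and $\psi$ with countable range?
\end{open}

\end{document}
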